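\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\OPN}{\operatorname{Op}_N}
\newcommand{\HN}{\mathcal H_N}
\newcommand{\UaN}{\mathcal U_{a,N}}
\newcommand{\TN}{T_N}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title[QUE for parabolic maps via Bessel's inequality]
{Quantum unique ergodicity for parabolic maps via Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marklof and Rudnick showed that all eigenfunctions of a quantized
irrational skew translation of the two-torus equidistribute in the
semiclassical limit. We give a half-page proof. Suitable phase-space
translates of an eigenfunction are orthonormal, and their overlaps with
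the eigenfunction all have the same modulus. By Bessel's inequality that
modulus is small.

The proof needs no positive quantization, no ergodic theory and no
exponential sums, and it gives the optimal rate of convergence.
\end{abstract}

\maketitle

\section{Introduction}

When a classical system is ergodic, almost all of its quantum eigenstates
spread evenly over phase space in the semiclassical limit. This is the
theorem of Schnirelman, Zelditch and Colin de Verdi\`ere
\cite{Sch74,Z87,CdV85}; for maps of the torus see \cite{BDB96}. One speaks
of {\em quantum unique ergodicity} (QUE) if ``almost all'' can be replaced
by ``all'' \cite{RS94}. Ergodicity is not enough for this, as the cat maps
show \cite{FND03}.

The first example of QUE was found by Marklof and Rudnick \cite{MR}. It is
the skew translation
$$
A_\alpha(p,q)=(p+\alpha,\;q+2p)
$$
of the torus $\TT^2$, with $\alpha$ irrational. For Planck's constant
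$1/N$, they choose a fraction $a/N$ near $\alpha$ and quantize the map by
a unitary operator $\UaN$ on an $N$-dimensional space $\HN$. A classical
observable $f$ acts on $\HN$ through its Weyl quantization $\OPN(f)$. The
definitions are recalled in Sections \ref{sec qm} and \ref{sec skew}.

\begin{thm}[Marklof--Rudnick]\label{thm que}
Let $\alpha$ be irrational, and let $a=a(N)$ be any integers with
$a/N\to\alpha$. For each $N$ let $\psi_N$ be any normalized eigenfunction
of $\UaN$. Then for every $f\in C^\infty(\TT^2)$,
$$
\lim_{N\to\infty}\langle \OPN(f)\psi_N,\psi_N\rangle
=\int_{\TT^2}f(p,q)\,dp\,dq .
$$
\end{thm}

There are two proofs in \cite{MR}.\footnote{We follow the numbering of the
preprint version.} The first constructs a positive quantization, compares
it with $\OPN$, passes to a limit measure, and identifies the limit by
Furstenberg's theorem that $A_\alpha$ is uniquely ergodic \cite{F61}. The
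second averages the observable over $N$ iterates of the map, reduces the
norm of the average to quadratic Gauss sums, and estimates those sums.
Later work concerns the spectral statistics \cite{BH99} and the quantum
variance \cite{S08} of these maps, and the analogous questions for
Kronecker maps \cite{R06} and linear parabolic maps \cite{FD26}. The two
original proofs are the simplest earlier ones known to us.

Here we derive the theorem from a single commutation relation and Bessel's
inequality, with no other input. The same lines give the {\em rate} of
convergence of \cite[Theorem 4.1]{MR}, in the following explicit form.

\begin{thm}\label{thm rate}
Let $a\in\ZZ$, $N\geq1$, and let $M=N/\gcd(a,N)$ be the reduced
denominator of $a/N$. For every normalized eigenfunction $\psi$ of $\UaN$
and every $f\in C^\infty(\TT^2)$,
$$
\Big|\langle \OPN(f)\psi,\psi\rangle-\int_{\TT^2}f\,\Big|
\leq \frac1{\sqrt M}\sum_{m,n\in\ZZ}(|m|+2|n|)^{1/2}\,|\widehat f(m,n)| .
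$$
\end{thm}

Several ingredients are borrowed. The commutation relation is the exact
Egorov theorem \cite[Proposition 3.2]{MR}, which we check directly. The
plan of treating one Fourier mode at a time, and the resulting bound for a
mode, are those of \cite[Section 4]{MR}. Modes that the dynamics multiplies
by a nontrivial phase have expectation zero; this is used there and is the
basis of Rosenzweig's treatment of Kronecker maps \cite{R06}. Playing
constant modulus along an orbit against square summability is the textbook
way to prove ergodicity of affine maps of the torus \cite{CFS}.

The step we have not seen in this setting is to read the vanishing of
those expectations as an {\em orthogonality relation} between translates
of $\psi$. The second proof in \cite{MR} estimates a time average in an
arbitrary state, so its cross terms have to cancel inside a Gauss sum. In
an eigenstate the cross terms are individually zero, and nothing is left
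to estimate.

Both theorems are proved in Section \ref{sec proof}. Sections
\ref{sec upper} and \ref{sec lower} are supplements. They show that the
same method recovers the rates in terms of $N$ found in \cite{MR},
including the lower bounds.

\section{Quantum mechanics on the torus}\label{sec qm}

\subsection{States}
Put $e(x)=\exp(2\pi ix)$ and $e_N(x)=e(x/N)$. The space $\HN$ consists of
the complex functions on $\ZZ/N\ZZ$, with
$\langle\phi,\psi\rangle=\frac1N\sum_Q\phi(Q)\overline{\psi(Q)}$. We
compute in the orthonormal basis of plane waves
$$
\phi_P(Q)=e_N(PQ),\qquad P\bmod N .
$$

\subsection{Translations}
For $m,n\in\ZZ$ the unitary operator $\TN(m,n)$ is defined by
$[\TN(m,n)\psi](Q)=e_N(\frac{mn}2+nQ)\,\psi(Q+m)$. Thus
\begin{equation}\label{T}
\TN(m,n)\,\phi_P=e_N(\tfrac{mn}2+mP)\,\phi_{P+n},
\end{equation}
from which one reads off
\begin{equation}\label{TT}
\TN(m',n)^*\,\TN(m,n)=e_N\big(\tfrac{(m-m')n}2\big)\,\TN(m-m',0).
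\end{equation}

\subsection{Observables}
The Weyl quantization of a smooth function
$f(p,q)=\sum\widehat f(m,n)\,e(mp+nq)$ is
\begin{equation}\label{Op}
\OPN(f)=\sum_{m,n\in\ZZ}\widehat f(m,n)\,\TN(m,n).
\end{equation}

\section{The quantized skew translation}\label{sec skew}

The propagator $\UaN$ of \cite{MR} replaces the discrete Fourier transform
$\widehat\psi(P)$ of a state by $e_N(-(P-a)^2)\,\widehat\psi(P-a)$. In
other words, it is the unitary operator with
\begin{equation}\label{U}
\UaN\,\phi_P=e_N(-P^2)\,\phi_{P+a}.
\end{equation}

\begin{lem}\label{lem egorov}
For all $m,n\in\ZZ$,
$$
\TN(m,n)\,\UaN=e_N(am)\,\UaN\,\TN(m+2n,n).
$$
\end{lem}

\begin{proof}
By \eqref{T} and \eqref{U}, each side sends $\phi_P$ to a multiple of
$\phi_{P+a+n}$. The multiples agree because
\[
-P^2+\tfrac{mn}2+m(P+a)=am+\tfrac{(m+2n)n}2+(m+2n)P-(P+n)^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{thm que} and \ref{thm rate}}
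\label{sec proof}
Let $\psi$ be a normalized eigenfunction, and put
$W(m,n)=\langle\TN(m,n)\psi,\psi\rangle$. This number is unchanged when
$\psi$ is replaced by $\UaN\psi$, so Lemma \ref{lem egorov} gives
\begin{equation}\label{inv}
W(m,n)=e_N(am)\,W(m+2n,n).
\end{equation}
Take $n=0$. Since $e_N(am)=1$ only if $M\mid m$, we get
\begin{equation}\label{zero}
W(m,0)=0\qquad\text{if } M\nmid m .
\end{equation}

Now let $n\neq0$, and consider the unit vectors
$$
v_t=\TN(m+2nt,n)\,\psi,\qquad t\in\ZZ,\quad 0\leq t<\frac M{2|n|}.
$$
They are orthonormal. Indeed, for $s\neq t$ we have $0<|2n(s-t)|<M$, so by
\eqref{TT} and \eqref{zero},
$$
|\langle v_s,v_t\rangle|=|W(2n(s-t),0)|=0 .
$$
There are at least $M/(2|n|)$ of them, and by \eqref{inv} each satisfies
$|\langle v_t,\psi\rangle|=|W(m,n)|$. Bessel's inequality therefore yields
\begin{equation}\label{bessel}
\frac M{2|n|}\,|W(m,n)|^2\leq\sum_t|\langle v_t,\psi\rangle|^2\leq1 .
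\end{equation}

Together with \eqref{zero} and the trivial bound $|W(m,0)|\leq1$ for
$|m|\geq M$, this shows that
$$
|W(m,n)|^2\leq\frac{|m|+2|n|}M\qquad\text{for all }(m,n)\neq(0,0).
$$
By \eqref{Op} we have
$\langle\OPN(f)\psi,\psi\rangle=\sum\widehat f(m,n)W(m,n)$, and the term
$(0,0)$ equals $\int_{\TT^2} f$. This proves Theorem \ref{thm rate}.

The series in Theorem \ref{thm rate} converges because $f$ is smooth. An
irrational $\alpha$ has positive distance from the fractions with
denominator below any given bound, so $a/N\to\alpha$ forces $M\to\infty$.
This proves Theorem \ref{thm que}. \qed

\begin{remark}
The classical shadow of this argument, which is presumably folklore, proves
the unique ergodicity of $A_\alpha$. For an invariant probability measure
$\mu$, the numbers $W(m,n)=\int e(mp+nq)\,d\mu$ satisfy \eqref{inv} with
the factor $e(\alpha m)$. Hence $W(m,0)=0$ for all $m\neq0$. For $n\neq0$
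the functions $e((m+2nt)p+nq)$, $t\in\ZZ$, are then orthonormal in
$L^2(\mu)$, and Bessel's inequality for the constant function gives
$W(m,n)=0$. So the whole quantum theorem costs about as much as the
classical fact that the first proof in \cite{MR} quotes.
\end{remark}

\section{Upper bounds in terms of $N$}\label{sec upper}

Let $D=\gcd(a,N)=N/M$. For $r\bmod D$, let $E_r$ be the span of the
$\phi_P$ with $P\equiv r\bmod D$. Then $\HN$ is the orthogonal sum of these
$M$-dimensional spaces. By \eqref{U} and \eqref{T}, $\UaN$ preserves $E_r$,
while $\TN(m,n)$ maps it onto $E_{r+n}$. In particular $\HN$ has an
orthonormal basis of eigenfunctions, each lying in a single $E_r$.

\begin{cor}[cf.\ {\cite[Corollary 4.3, Proposition 5.4]{MR}}]
\label{cor upper}
Suppose that $|\alpha-a/N|<1/N$, and that for each $\epsilon>0$ all
fractions $b/k$ satisfy $|\alpha-b/k|\gg_\epsilon k^{-2-\epsilon}$. Then
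for smooth $f$ and every normalized eigenfunction $\psi$ of $\UaN$,
$$
\langle \OPN(f)\psi,\psi\rangle-\int_{\TT^2}f
\ll_{f,\alpha,\epsilon}N^{-1/4+\epsilon}.
$$
If $\psi$ lies in a single $E_r$, the bound improves to
$O_{f,\alpha}(N^{-1/2})$.
\end{cor}

\begin{proof}
The hypotheses give $M^{2+\epsilon}\gg N$, so the first bound follows from
Theorem \ref{thm rate}. Now let $\psi\in E_r$. If $n\neq0$, then either
$W(m,n)=0$ or $D\mid n$, in which case \eqref{bessel} gives
$|W(m,n)|^2\leq2|n|D/N\leq2n^2/N$. If $m\neq0$, then \eqref{zero} gives
$|W(m,0)|\leq m^2/M^2\ll m^2N^{-1/2}$. Summing against $|\widehat f(m,n)|$
proves the second bound.
\end{proof}

\section{Lower bounds}\label{sec lower}

To show that the rate is optimal we superpose eigenfunctions from $E_1$
and $E_{-1}$, as in \cite[Proposition 6.3]{MR}. Parseval's identity takes
the place of the explicit eigenfunctions and Gauss sums used
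there.\footnote{The lower bounds in the preprint of \cite{MR} are written
with $\TN(2,0)$. They are computed in the momentum representation, where
that operator represents $\TN(0,-2)=\TN(0,2)^*$. Read this way, they are
consistent with \eqref{zero}.}

\begin{prop}\label{prop lower}
If $M$ is odd and $D\nmid4$, then $\UaN$ has a normalized eigenfunction
$\psi$ with
$$
|\langle\TN(0,2)\psi,\psi\rangle|=\frac1{2\sqrt M}.
$$
\end{prop}

\begin{proof}
By \eqref{U}, $\UaN$ acts on $E_r$ as a weighted cyclic shift. Its
characteristic polynomial there is $z^M-\prod e_N(-P^2)$, the product
running over $P\bmod N$ with $P\equiv r\bmod D$. This is unchanged under
$r\mapsto-r$, so there are normalized eigenfunctions
$\psi_\pm\in E_{\pm1}$ with a common eigenvalue.

As $D\nmid4$, the spaces $E_{-1}$, $E_1$, $E_3$ are mutually orthogonal.
Hence $\psi=(\psi_++\psi_-)/\sqrt2$ is a normalized eigenfunction, and for
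it
$$
W(m,2)=\tfrac12\langle\TN(m,2)\psi_-,\psi_+\rangle .
$$
Since $M$ is odd, \eqref{TT} and \eqref{zero}, applied to $\psi_-$, show
that the vectors $\TN(4t,2)\psi_-$ with $0\leq t<M$ are orthonormal. They
therefore form a basis of $E_1$. Parseval's identity and \eqref{inv} give
\[
1=\|\psi_+\|^2=\sum_{t=0}^{M-1}4\,|W(4t,2)|^2=4M\,|W(0,2)|^2 .\qedhere
\]
\end{proof}

The two lower bounds of \cite[Theorems 6.1 and 6.2]{MR} follow.

\subsection{The exponent $1/4$}
Let $\alpha$ be irrational. Consecutive convergents of its continued
fraction have coprime denominators, so infinitely many convergents $b/M$
have odd $M\geq3$. Following \cite{MR}, take $N=M^2$ and $a=bM$. Then
$|\alpha-a/N|<1/N$ and $D=M$. The observable $e(2q)$ has mean zero, and
Proposition \ref{prop lower} gives it an expectation value of modulus
$\frac12N^{-1/4}$. So the exponent $1/4$ in Corollary \ref{cor upper}
cannot be improved.

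\subsection{Arbitrarily slow convergence}
Let $g(N)\to\infty$. Choose positive integers $k_1,k_2,\dots$ with
$k_{j+1}>k_j+j$ and $g(3^{k_{j+1}-1})\geq2\cdot3^{k_j/2}$. The number
$\alpha=\sum_j3^{-k_j}$ is irrational, because its ternary expansion is
not eventually periodic. Take $N=3^{k_{j+1}-1}$, and let $a/N$ be the
$j$-th partial sum. Then $|\alpha-a/N|<1/N$, $M=3^{k_j}$ and $3\mid D$.
The expectation value in Proposition \ref{prop lower} now has modulus at
least $1/g(N)$.

\end{document}
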